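\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\g}{\mf g}
\newcommand{\h}{\mf h}
\newcommand{\bb}{\mf b}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\ot}{\otimes}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\AS}{\operatorname{AS}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

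\title{A Duflo Isomorphism in Large Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a restricted Lie algebra whose characteristic is large compared with its dimension. We show that $U(\g)$ and $S(\g)$ are isomorphic as filtered $\g$-modules, so that every homogeneous Poisson central element is the symbol of a central element. When $\g$ is the reduction modulo a large prime of the Lie algebra of a connected linear algebraic group $G$, not assumed to be reductive, we deduce an isomorphism of algebras $S(\g)^G\cong U(\g)^G$. We also describe the whole center of $U(\g)$ in terms of an explicit Artin--Schreier map on coadjoint orbits. This carries Duflo's theorem over to positive characteristic, and gives a form of Veldkamp's theorem for arbitrary connected linear groups. The main tool is an equivariant logarithm without denominators, built from a lift of Frobenius.
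\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a finite-dimensional Lie algebra. Its enveloping algebra $U(\g)$ is a quantization of the Poisson algebra $S(\g)$ of functions on $\g^*$. In characteristic $0$, Duflo's theorem~\cite{Duflo} identifies the center $Z(\g)$ of $U(\g)$ with the Poisson center $S(\g)^\g$, and Brochier~\cite{Brochier} extended it to quantizations of Poisson groups. The symmetrization map, the Duflo element and the associators used in~\cite{Brochier} all have arbitrarily large primes in their denominators. So these constructions cannot be reduced modulo any prime.

The statement itself has to change in characteristic $p$. For $\mf{sl}_2$ and $p\geq5$, the spectrum of $Z(\g)$ has $(p-1)/2$ singular points and that of $S(\g)^\g$ has only one. This leaves three questions: whether the center has the same size as the Poisson center, which part of it is undeformed, and how the rest is deformed. We answer them for large $p$. Our first result is the following (Section~\ref{sec:restricted} below):

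\begin{thm}\label{thm:A}
For every $n$ there is an integer $N(n)$ with the following property. If $\g$ is a restricted Lie algebra of dimension $n$ over an algebraically closed field of characteristic $p>N(n)$, then there is an isomorphism of filtered $\g$-modules $U(\g)\cong S(\g)$ whose associated graded map is the identity. In particular
\begin{gather*}
\gr Z(\g)=S(\g)^\g.
\end{gather*}
\end{thm}

Now let $G\subset GL(V)$ be a connected complex linear algebraic group. Choose a smooth model of $G$ with connected fibers over a finitely generated ring $R\subset\C$. We say that a statement holds \emph{in large characteristic} if, after inverting a nonzero element of $R$, it holds for $G_k$ for every homomorphism from $R$ to an algebraically closed field $k$ of characteristic $p>0$. For a group defined over $\Z$ this excludes finitely many primes. The modular Duflo theorem is then (Section~\ref{sec:duflo}):

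\begin{thm}\label{thm:B}
In large characteristic, there is an isomorphism of filtered algebras
\begin{gather*}
S(\g_k)^{G_k}\cong U(\g_k)^{G_k}
\end{gather*}
whose associated graded map is the identity.
\end{thm}

This does not follow by reducing finitely many generators and relations. The algebra $S(\g)^G$ need not be finitely generated, and new invariants may appear modulo $p$, as they do for semidirect products built from Nagata's examples (compare~\cite{Totaro}).

To describe the whole center, let $\lambda$ be a generic point of $\g_k^*$. Let $\mf t_\lambda$ be the space of semisimple elements of its stabilizer, and let $\pr_\lambda$ be the projection onto $\mf t_\lambda$ which is orthogonal for the trace form of $V$. Define a linear form $\vartheta(\lambda)$ by
\begin{gather}\label{eq:theta}
\vartheta(\lambda)(x)^p=\lambda(x)^p-\lambda\big(\pr_\lambda(x)^{[p]}\big).
\end{gather}

\begin{thm}\label{thm:C}
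In large characteristic, the formula $\AS(f)(\lambda)=f(\vartheta(\lambda))^p$ defines an embedding of the field $\cK=k(\g_k^*)^{G_k}$ into itself. The center $Z(\g_k)$ is isomorphic to the integral closure of $S(\g_k)$ in the field
\begin{gather*}
k(\g_k^*)\ot_{\cK,\AS}\cK .
\end{gather*}
\end{thm}

For reductive groups $\AS$ is the usual Artin--Schreier map on the quotient of the dual Cartan subalgebra by the Weyl group. At the other extreme, Duflo's statement survives unchanged:

\begin{cor}\label{cor:unip}
Assume that the generic coadjoint stabilizer of $G$ has unipotent identity component. Then in large characteristic $Z(\g_k)\cong S(\g_k)^{\g_k}$ as algebras.
\end{cor}

The proof has two steps. By an observation of Mil'ner~\cite{Milner} and Friedlander--Parshall~\cite{FP}, Theorem~\ref{thm:A} amounts to finding an equivariant projection $U(\g)\to\g$. In characteristic $0$ such a projection is given by the logarithm of the formal group. For reductive groups in very good characteristic it comes from a nondegenerate trace form~\cite{BR,FP}, which is not available in general. Our first step is to replace the logarithm of a maximal torus by the inverse of an Artin--Hasse type exponential. This map is $p$-integral. We choose it to agree with the true logarithm to high order along finitely many walls, and this allows us to extend it to the whole group by interpolation.

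The second step follows Duflo's original method~\cite[Chapter~10]{Dixmier}: invariant elements act by scalars on modules induced from solvable polarizations. We show that this remains true for the invariants which do not lift to characteristic~$0$. The result is an injective algebra map, and the first step shows that it is onto.

For reductive groups these results go back to Veldkamp~\cite{Veldkamp}, Kac--Weisfeiler~\cite{KW} and Friedlander--Parshall~\cite{FP}. Beyond that case, the center and the Poisson center have been compared for particular classes of Lie algebras by Braun--Vernik~\cite{BV}, by Ben-Shimol~\cite{BS}, and by Tikaradze~\cite{Tikaradze} under hypotheses on the invariants. The closest general results we know concern the fraction field of the center. Martin--Stewart--Topley~\cite{MST} prove the first Kac--Weisfeiler conjecture for large $p$, which gives the degree of this field over the fraction field of the $p$-center (see also~\cite{PS,Simple}). In the appendix to~\cite{MST}, Tikaradze shows that for algebraic Lie algebras this field is generated by the $p$-center and elements coming from characteristic~$0$. We use his degree count in Section~\ref{sec:center}, and the transfer of polarizations to large characteristic is taken from~\cite{MST}.

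Our method gives no explicit value for $N(n)$. In Theorems~\ref{thm:B} and~\ref{thm:C} the excluded primes depend on $G$. Among Poisson groups, we only treat duals of Lie algebras.

\section{Enveloping algebras}

We give $U(\g)$ its PBW filtration and write $\sigma(u)\in S(\g)$ for the symbol of $u\neq0$. Degrees and symbols extend multiplicatively to fractions. If $\g$ is restricted, then $x\mapsto x^p-x^{[p]}$ extends to an injective $p$-semilinear ring homomorphism
\begin{gather*}
\xi\colon\ S(\g)\longrightarrow Z(\g),
\end{gather*}
with $\sigma(\xi(f))=f^p$ for homogeneous $f$. Its image is the $p$-center. The ring $Z(\g)$ is normal and finite over the $p$-center~\cite{Zassenhaus}.

Let $\g$ be a Lie algebra which is free of finite rank over a commutative ring. A \emph{logarithm} of $\g$ is a map of adjoint $\g$-modules $\pi\colon U(\g)\to\g$ such that $\pi(1)=0$ and $\pi|_\g=\operatorname{id}$.

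\begin{prop}[\cite{FP,Milner}]\label{prop:milner}
A logarithm $\pi$ determines an isomorphism of filtered $\g$-modules $\beta\colon U(\g)\to S(\g)$ with $\gr\beta=\operatorname{id}$. It commutes with every automorphism of $\g$ which commutes with $\pi$.
\end{prop}
\begin{proof}
Set
\begin{gather}\label{eq:beta}
\beta(x_1\cdots x_m)=\sum_{\mathcal P}\ \prod_{I\in\mathcal P}\pi(x_I),
\end{gather}
where $\mathcal P$ runs over the set partitions of $\{1,\dots,m\}$ and $x_I$ is the ordered product of the $x_i$, $i\in I$. Exchange two adjacent letters $x$, $y$. The partitions which separate them contribute the same terms as before. The change in the other terms is the sum~\eqref{eq:beta} for the word in which $xy$ is replaced by $[x,y]$. Hence $\beta$ is well defined. The term of top degree comes from the partition into singletons, and equivariance is clear.
\end{proof}

We use the Lefschetz principle in the following form. A first-order statement about algebraically closed fields, with parameters in $R$, which holds in $\C$, holds in all algebraically closed fields over $R[1/r]$ for some $r\ne0$. For the same reason, we may freely replace $R$ by a larger finitely generated ring.

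\begin{lem}\label{lem:rosenlicht}
Let $r_1,\dots,r_m$ generate the field $\C(\g^*)^G$. In large characteristic their reductions generate $k(\g_k^*)^{G_k}$, and their differentials span a space of dimension $\ind\g=\ind\g_k$.
\end{lem}
\begin{proof}
By Rosenlicht's theorem and generic smoothness, there are a $G$-stable dense open set $X\subset\g^*$ and a smooth surjection $X\to Y$ whose fibers are the orbits. Here $Y$ is smooth and affine of dimension $\ind\g$, and we may assume that its coordinate ring is a localization of $\C[r_1,\dots,r_m]$. All these properties spread out. A separable orbit map onto a normal variety is a quotient~\cite[Proposition~6.6]{Borel}, so $k(Y_k)=k(X_k)^{G_k}$.
\end{proof}

Let $\h$ be a Lie algebra over a field $\Omega$ of characteristic different from $2$. A form $\lambda\in\h^*$ is \emph{regular} if its stabilizer $\h_\lambda$ has the minimal dimension $\ind\h$. A \emph{polarization} of $\lambda$ is a subalgebra $\bb$ which is maximal isotropic for $\lambda([\cdot,\cdot])$. We set $\rho(x)=\frac12\tr(\ad x|_{\h/\bb})$ for $x\in\bb$, and
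\begin{gather*}
M(\lambda,\bb)=U(\h)\ot_{U(\bb)}\Omega_{\lambda+\rho}.
\end{gather*}
We denote its generator by $v$. We need Duflo's theorem in its original form.

\begin{thm}[{\cite{Duflo}, \cite[\S\S1.11, 1.12, 10.3, 10.4]{Dixmier}}]\label{thm:duflo0}
Let $\h$ be a complex Lie algebra. Every regular $\lambda$ has an abelian stabilizer and a solvable polarization. Every nonzero homogeneous $f\in S(\h)^\h$ is the symbol of an element of $Z(\h)$ which acts on $M(\lambda,\bb)$ by the scalar $f(\lambda)$, for every regular $\lambda$ and every solvable polarization $\bb$ of $\lambda$.
\end{thm}

\section{An integral logarithm}\label{sec:log}

Let $\widehat G\subset GL(V)$ be a connected algebraic group over an algebraically closed field $\kk$ of characteristic $0$. Set $d=\dim V$, which we may assume to be at least $2$, and $c=d^2$. Choose a Levi decomposition
\begin{gather*}
\hat\g=\mf s\oplus\hat{\mf a}\oplus\mf n,
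\end{gather*}
where $\mf s$ is semisimple, $\hat{\mf a}$ is the Lie algebra of the connected center $A$ of the Levi subgroup, and $\mf n$ is the Lie algebra of the unipotent radical. Let $\mf t_{\mf s}$ be a Cartan subalgebra of $\mf s$, with weight lattice $X_{\mf s}$ and Weyl group $W$.

Let $R\subset\kk$ be a finitely generated ring, smooth over $\Z$, over which these data have smooth split models. We take $R$ large enough that $\hat\g_R$ is a direct summand of $\End V_R$, that $\mf s_R$ is the Chevalley form, and that $\hat{\mf a}_R=X_*(A)\ot R$.

Restricted Lie algebras involve tori whose weights grow with $p$. To allow for this, we also fix a finitely generated domain $R_0$ of characteristic $0$ and a free direct summand $\mf a_0\subset X_*(A)\ot R_0$. Let $k$ be an algebraically closed field of characteristic $p$. Two homomorphisms $R\to k$ and $R_0\to\F_p$ determine an ideal
\begin{gather*}
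\g_k=\mf s_k\oplus(\mf a_0\ot k)\oplus\mf n_k\subset\hat\g_k .
\end{gather*}
The case $\g_k=\hat\g_k$ is obtained for $R_0=\Z$ and $\mf a_0=X_*(A)$.

\begin{thm}\label{thm:log}
After inverting a nonzero element of $R_0$, every such $\g_k$ has a logarithm which commutes with $\widehat G(k)$.
\end{thm}

\subsection{A lift of Frobenius}

Set $\Lambda_0=(X_{\mf s}\ot R_0)\oplus\mf a_0^*$. The weights of $V$ define a finite $W$-stable subset $\Sigma\subset\Lambda_0$. Let $\Delta$ be the set of nonzero differences of two elements of $\Sigma$. Consider the map of graded $S(\Lambda_0)$-modules
\begin{gather*}
\Theta\colon\ \operatorname{Hom}(\Lambda_0,S(\Lambda_0))\longrightarrow\bigoplus_{\alpha\in\Delta}S(\Lambda_0)/(\alpha^c),\qquad \varphi\longmapsto(\varphi(\alpha))_\alpha .
\end{gather*}
Its cokernel is finitely generated over $S(\Lambda_0)$. By generic freeness and generic smoothness, we can invert one element of $R_0$ so that:
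\begin{itemize}
\item the cokernel of $\Theta$ is flat over $R_0$, and $R_0$ is smooth over $\Z$,
\item every $\alpha\in\Delta$ has an invertible coordinate in a fixed basis of $\Lambda_0$,
\item the integers $c!$ and $|W|$ are invertible in $R_0$.
\end{itemize}
Now fix $R\to k$ and $R_0\to\F_p$. By Hensel's lemma the second map lifts to $R_0\to\Z_p$. Set $\Lambda=\Lambda_0\ot\Z_p$. The elements of $\Delta$ are nonzero in $\Lambda/p\Lambda$.

\begin{lem}\label{lem:frob}
There is a $W$-equivariant linear map $\varphi\colon\Lambda\to S^p(\Lambda)$ such that $\varphi(\mu)\equiv\mu^p$ modulo $p$ for all $\mu\in\Lambda$, and $\alpha^c$ divides $\varphi(\alpha)$ for all $\alpha\in\Delta$.
\end{lem}
\begin{proof}
Modulo $p$, the map $\mu\mapsto\mu^p$ is linear. It lies in the kernel of $\Theta$ because $p>c$. Let $\varphi_1$ be any linear lift of degree $p$. Then $\Theta\varphi_1=py$ for some $y$ of degree $p$. The cokernel of $\Theta$ has no $p$-torsion, so $y=\Theta\varphi_2$ with $\varphi_2$ of degree $p$. Now average $\varphi_1-p\varphi_2$ over $W$.
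\end{proof}

Let $B\subset B_\Q$ be the rings of formal power series in a basis of $\Lambda$, with coefficients in $\Z_p$ and $\Q_p$ respectively. Extend $\varphi$ to a continuous algebra endomorphism of both. Then $\varphi(b)\equiv b^p$ modulo $p$ for $b\in B$. For $\mu\in\Lambda$ set
\begin{gather*}
\psi(\mu)=\sum_{j\geq0}p^{-j}\varphi^j(\mu),\qquad e_\mu=\exp\psi(\mu).
\end{gather*}
We have $e_{\mu+\nu}=e_\mu e_\nu$ and $w(e_\mu)=e_{w\mu}$ for $w\in W$.

\begin{lem}\label{lem:dwork}
Each $e_\mu$ lies in $B$. For $\alpha\in\Delta$ we have $\psi(\alpha)\equiv\alpha$ modulo $\alpha^cB_\Q$, and $e_\alpha-1$ is the product of $\alpha$ by a unit of $B$.
\end{lem}
\begin{proof}
The first claim is the Dieudonn\'e--Dwork argument. The series $e=e_\mu$ satisfies $\varphi(e)=e^p\exp(-p\mu)$, and $\exp(-p\mu)\in1+pB$. Suppose that the part $e'$ of $e$ of degree less than $m$ lies in $B$, where $m\geq1$. Comparing terms of degree $m$, we see that $p$ times the degree $m$ part of $e$ is the degree $m$ part of $\varphi(e')-(e')^p\exp(-p\mu)$. This series lies in $pB$, so the induction proceeds.

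For $j\geq1$, induction shows that $\alpha^c$ divides $\varphi^j(\alpha)$. This gives the congruence, and shows that $(e_\alpha-1)/\alpha$ is a series with constant term $1$. It lies in $B$ because $\alpha$ is part of a basis of $\Lambda$.
\end{proof}

\subsection{Interpolation}

Write $\log_m(z)=\sum_{j=1}^{m-1}(-1)^{j-1}(z-1)^j/j$.

\begin{prop}\label{prop:interp}
There is a polynomial $P\in B^W[z]$ such that for all $\mu\in\Sigma$
\begin{gather}\label{eq:interp}
P(z)\equiv\mu+\log_d(z/e_\mu)\pmod{(z-e_\mu)^d}.
\end{gather}
\end{prop}
\begin{proof}
Over $\Frac B$ there is a unique solution of degree less than $d|\Sigma|$, and by uniqueness it is $W$-invariant. By Lemma~\ref{lem:dwork}, $e_\mu-e_\nu$ is a unit times $\mu-\nu$. Hence the coefficients of $P$ can only have poles along the prime elements $\alpha\in\Delta$ of the factorial ring $B$. So it suffices to fix $\alpha$ and to solve~\eqref{eq:interp} over the localization $B_{(\alpha)}$, which contains $\Q$. Indeed, a solution of any degree can be reduced modulo the monic polynomial $\prod_\mu(z-e_\mu)^d$.

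Divide $\Sigma$ into classes modulo $\Q_p\alpha$. If $\mu$ and $\nu$ lie in different classes, then $z-e_\mu$ and $z-e_\nu$ are comaximal in $B_{(\alpha)}[z]$. We may therefore treat a single class $\Sigma'$. Choose $\nu\in\Sigma'$, put $m=c+d$, and set
\begin{gather*}
P_0(z)=\nu+\log_m(z/e_\nu).
\end{gather*}
Let $\mu\in\Sigma'$. Write $e_{\mu-\nu}=1+a$ and $z/e_\mu=1+w$, so that $\alpha$ divides $a$. In $\Q[a,w]$ we have
\begin{gather*}
\log_m\big((1+a)(1+w)\big)\equiv\log_m(1+a)+\log_m(1+w)\pmod{(a,w)^m}.
\end{gather*}
Moreover $\log_m(1+a)\equiv\psi(\mu-\nu)\equiv\mu-\nu$ modulo $\alpha^cB_\Q$. The two outer terms lie in $B[1/p]$, so they are congruent modulo $\alpha^cB[1/p]$. Thus $P_0$ satisfies~\eqref{eq:interp} modulo $\alpha^c$ for all $\mu\in\Sigma'$.

It remains to see that $\alpha^c$ kills the cokernel of
\begin{gather*}
B_{(\alpha)}[z]\longrightarrow\prod_{\mu\in\Sigma'}B_{(\alpha)}[z]/(z-e_\mu)^d .
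\end{gather*}
Fix $\mu$. The product of the $(z-e_{\mu'})^d$ over $\mu'\in\Sigma'\setminus\{\mu\}$ vanishes in all the other factors. It equals $\alpha^{d(|\Sigma'|-1)}$ times a polynomial in $(z-e_\mu)/\alpha$ with invertible constant term. So its inverse modulo $(z-e_\mu)^d$ has a pole of order at most $d(|\Sigma'|-1)+d-1<c$.
\end{proof}

\subsection{Construction of the logarithm}

Let $\cO$ be the ring of Witt vectors of $k$, and let $K$ be an algebraic closure of its fraction field. Lift $R\to k$ to an injective map $R\to\cO$. To do so, choose \'etale coordinates near the given point, lift their values to algebraically independent elements of $\cO$, and apply Hensel's lemma. We obtain a group $\widehat G_K$ and a Lie algebra
\begin{gather*}
\g_\cO=\mf s_\cO\oplus\mf a_\cO\oplus\mf n_\cO,\qquad \mf a_\cO=\mf a_0\ot_{R_0}\Z_p\ot_{\Z_p}\cO.
\end{gather*}
It is a direct summand of $\End V_\cO$, and its reduction is $\g_k$. Put $\mf l=\mf s\oplus\mf a$ and $\mf t=\mf t_{\mf s}\oplus\mf a$, so that $\Lambda\ot K=\mf t_K^*$.

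A linear form $f$ on $U(\g_K)$ is the same thing as a formal function $x\mapsto\sum_mf(x^m)/m!$ on $\g_K$. Convolution corresponds to the product of functions. Call a formal function \emph{integral} if the corresponding form maps $U(\g_\cO)$ to $\cO$. Integral functions form a ring, which is closed for the topology given by the order of vanishing at $0$. The entries of the matrix $e^x\in\End V$ are integral.

Let $\theta$ be the continuous automorphism of $B_\Q$ such that $\theta(\psi(\mu))=\mu$. It commutes with $W$, and $\theta(e_\mu)=e^\mu$. We view $\theta(b)$ as a formal function on $\mf t_K$. Since $\theta(\mu)$ is linear in $\mu$, there is a formal map $\ell\colon\mf t_K\to\mf t_K$ such that
\begin{gather*}
\mu(\ell(t))=\theta(\mu)(t),\qquad \ell(t)=t+O(t^2).
\end{gather*}

\begin{lem}\label{lem:chevalley}
For $b\in B^W$, the function $\theta(b)$ extends to an integral invariant formal function $\tilde b$ on $\mf l_K$.
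\end{lem}
\begin{proof}
Let $X$ be the sum of $X_{\mf s}$ and of the $\Z$-span of a basis of $\mf a_0^*\ot\Z_p$. The map $\mu\mapsto e_\mu$ identifies $B$ with the completion of the group ring $\Z_p[X]$ at its augmentation ideal. Since $|W|$ is invertible, $\Z_p[X]^W$ is dense in $B^W$. It is spanned by the characters of the simple $\mf l_K$-modules with highest weight in $X$. Such a module contains an $\mf l_\cO$-stable lattice, namely a Weyl module twisted by a character of $\mf a_\cO$. So its character extends to the integral invariant function $x\mapsto\tr(e^x)$. By Chevalley's restriction theorem, invariant extension from $\mf t_K$ to $\mf l_K$ preserves the order of vanishing, and we can pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Write $P=\sum_jb_jz^j$, and pull back the functions $\tilde b_j$ along $\g\to\g/\mf n=\mf l$. Then
\begin{gather*}
L(x)=\sum_j\tilde b_j(x)\,e^{jx}
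\end{gather*}
is an integral $\widehat G(K)$-equivariant formal map from $\g_K$ to $\End V_K$. We claim that it takes values in $\g_K$, and that $L(x)=x+O(x^2)$.

Let $x=x_s+x_n$ be the Jordan decomposition of $x\in\g_K$. Nilpotent elements of $\hat\g_K$ lie in $\mf s_K\oplus\mf n_K$, so $x_s$ and $x_n$ lie in $\g_K$. After conjugation we may assume that $x_s=t\in\mf t_K$. The homogeneous components of $L$ are polynomial maps. So it is enough to treat the dense open set of those $x$ which have $|\Sigma|$ distinct eigenvalues. The eigenspaces of $t$ are then the weight spaces $V_\mu$ of $\mf t$, and $x_n$ preserves them.

Let $\varepsilon$ be a formal variable. An invariant function on $\mf l_K$ only depends on the semisimple part of its argument, so $\tilde b_j(\varepsilon x)=\theta(b_j)(\varepsilon t)$. On $V_\mu$ we have
\begin{gather*}
e^{\varepsilon x}=\theta(e_\mu)(\varepsilon t)\,e^{\varepsilon x_n},\qquad (e^{\varepsilon x_n}-1)^d=0.
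\end{gather*}
By~\eqref{eq:interp}, $L(\varepsilon x)$ acts on $V_\mu$ as $\theta(\mu)(\varepsilon t)+\varepsilon x_n$. Therefore
\begin{gather*}
L(\varepsilon x)=\ell(\varepsilon t)+\varepsilon x_n,
\end{gather*}
which proves the claim.

The linear map $\pi$ which corresponds to $L$ sends $U(\g_\cO)$ to $\g_K\cap\End V_\cO=\g_\cO$. It is thus a logarithm of $\g_\cO$ which commutes with $\widehat G(\cO)$. Since $\widehat G(\cO)\to\widehat G(k)$ is onto, its reduction has the required properties.
\end{proof}

For Lie algebras of algebraic groups we obtain a little more.

\begin{cor}\label{cor:PBW}
In large characteristic there is a filtered $G_k$-equivariant isomorphism $\beta\colon U(\g_k)\to S(\g_k)$ such that $\gr\beta=\operatorname{id}$ and $\beta(\xi(f)u)=f^p\beta(u)$. In particular $Z(\g_k)\cong S(\g_k)^{\g_k}$ as modules over the $p$-center.
\end{cor}
\begin{proof}
Only the last formula is new. Modulo $p$, the map $\pi$ is a limit of sums of products of matrix coefficients of restricted modules, so it vanishes on $\xi(x)U(\g_k)$ for $x\in\g_k$. Apply~\eqref{eq:beta} to a word $x^py_1\cdots y_m$. The group $\Z/p$ permutes the first $p$ letters without changing the terms, so only the fixed partitions contribute. Those in which these letters lie in one block give $\beta(x^{[p]}y_1\cdots y_m)$. In the others they are singletons, and these give $x^p\beta(y_1\cdots y_m)$.
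\end{proof}

\subsection{Restricted Lie algebras}\label{sec:restricted}

We now prove Theorem~\ref{thm:A}. If it fails for some $n$, then by Proposition~\ref{prop:milner} there are restricted Lie algebras $\g_i$ of dimension $n$ which have no logarithm, over algebraically closed fields $k_i$ of characteristics $p_i\to\infty$. Fix a nonprincipal ultrafilter. Let $\g$, $\kk$ and $\F\subset\kk$ be the ultraproducts of the $\g_i$, the $k_i$ and the $\F_{p_i}$. Then $\kk$ is algebraically closed of characteristic $0$. We show that $\g$ is of the kind considered above.

The Lie algebra $\ad\g_i$ is closed under $p_i$-th powers, hence under Jordan decomposition~\cite[\S2.3]{SF}. This is a first-order property, so $\ad\g$ has it as well. By~\cite[Chapter~VII, \S5.3]{Bourbaki}, $\ad\g$ is the semidirect product of a subalgebra $\mf m$, which acts semisimply on $\g$, and of an ideal consisting of nilpotent endomorphisms. Let $\mf n\subset\g$ be the preimage of this ideal. Let $\mf l$ be an $\mf m$-stable complement to the center of $\g$ in the preimage of $\mf m$. Then
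\begin{gather*}
\g=\mf l\ltimes\mf n,\qquad \mf l=\mf s\oplus\mf a,
\end{gather*}
where $\mf n$ is nilpotent, $\mf s$ is semisimple, and $\mf a$ is central in $\mf l$ and acts faithfully and diagonalizably on $\g$.

Let $A\subset\operatorname{Aut}\g$ be the smallest torus whose Lie algebra contains $\ad\mf a$. It acts trivially on $\mf l$ and preserves $\mf n$. Let $\widehat G$ be the semidirect product of the unipotent group of $\mf n$ by the product of $A$ and the simply connected group of $\mf s$. Choose a faithful representation $V$ of $\widehat G$.

We claim that the subspace $\mf a\subset X_*(A)\ot\kk$ is defined over $\F$. Suppose that $y\in\g$ commutes with $\mf l$ and that $\ad y$ is diagonalizable. Then $y=y'+y''$, with $y'\in\mf a$ and $y''\in\mf n$ commuting. So $\ad y''=0$ and $\ad y\in\ad\mf a$. This statement also holds for subalgebras $\mf a_i\subset\mf l_i\subset\g_i$ representing $\mf a\subset\mf l$, for almost all $i$. Applying it to $x^{[p_i]}$ for $x\in\mf a_i$, we see that $\ad\mf a_i$ is closed under $p_i$-th powers. In a basis of eigenvectors, $\ad\mf a_i$ is thus a subspace of $k_i^n$ which is stable under Frobenius, and so it is defined over $\F_{p_i}$. This proves the claim.

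Choose $R\subset\kk$ and $R_0\subset\F$, with $\mf a=\mf a_0\ot\kk$, to which Theorem~\ref{thm:log} applies. These rings are finitely presented. Hence for almost all $i$, representatives of their generators define homomorphisms $R\to k_i$ and $R_0\to\F_{p_i}$, and the resulting Lie algebra $\g_{k_i}$ is isomorphic to $\g_i$. So $\g_i$ has a logarithm, which is a contradiction. \qed

\begin{rmk}
Restrictedness is needed. Take $[h,x]=x$, $[h,y]=ay$ and $[x,y]=0$ with $a\notin\F_p$. The center of the enveloping algebra consists of the elements of $k[h,x^p,y^p]$ which are invariant under $h\mapsto h+1$ and $h\mapsto h+a$. So the Poisson central element $h^p$ is not the symbol of a central element.
\end{rmk}

\begin{rmk}
Theorem~\ref{thm:A} also identifies the Hochschild cohomology $H^*(\g,U(\g))$ of $U(\g)$ with the Poisson cohomology $H^*(\g,S(\g))$, as filtered vector spaces.
\end{rmk}

\section{The Duflo isomorphism}\label{sec:duflo}

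In this section we prove Theorem~\ref{thm:B}. We first remove the semi-invariants, in the manner of Rentschler--Vergne~\cite{RV}.

Let $f\in S(\g)$ be a nonzero semi-invariant of weight $\chi$, and let $r\in\C(\g^*)^G$. Then $0=\{r,f\}=f\,\partial_{d\chi}r$, so $r$ is invariant under translation by $d\chi$. Hence $r\in\C(\g_1^*)$, where $G_1$ is the identity component of the common kernel of all such $\chi$. Repeating this construction, we reach a connected normal subgroup $H\subset G$ such that all $H$-semi-invariants in $S(\h)$ are invariant and
\begin{gather}\label{eq:trunc}
\C(\g^*)^G\subset\C(\h^*)^H=\Frac S(\h)^H .
\end{gather}

Choose homogeneous $f_1,\dots,f_m\in S(\h)^H$ which generate this last field. Let $u_1,\dots,u_m\in U(\h)^H$ be the elements given by Theorem~\ref{thm:duflo0}. We include in this list the numerators and denominators, in lowest terms, of a set of homogeneous generators of $\C(\g^*)^G$. These are $G$-semi-invariants, and a numerator and its denominator have the same weight.

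We now work in large characteristic, and drop $k$ from the notation until the end of the paper. By Lemma~\ref{lem:rosenlicht}, the $f_j$ generate the field $\cK_H=k(\h^*)^H$, and $\cK\subset\cK_H$. For a central element $u$ of degree $e$, acting on $M(\lambda,\bb)$ by a scalar $a$ means that $u-a$ lies in the span of the products $u'(x-\lambda(x)-\rho(x))$, with $x\in\bb$ and $\deg u'<e$. This is a first-order condition. So over every algebraically closed field $\Omega\supset k$, regular forms have abelian stabilizers and solvable polarizations, and $u_j$ acts on the corresponding modules by $f_j(\lambda)$.

Call $\lambda\in\h_\Omega^*$ \emph{generic} if its coordinates are algebraically independent over $k$.

\begin{prop}\label{prop:scalar}
For every $u\in U(\h)^H$ there is an element $\gamma(u)\in S(\h)^H$ such that $u$ acts on $M(\lambda,\bb)$ by $\gamma(u)(\lambda)$, for every generic $\lambda$ and every solvable polarization $\bb$ of $\lambda$. If $u\neq0$, the top homogeneous component of $\gamma(u)$ is $\sigma(u)$.
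\end{prop}
\begin{proof}
Let $t$ be a variable, and let $M_t$ be the module induced from the character $t\lambda+\rho$ of $\bb$, over $\Omega[t]$. Filter it by giving degree $1$ to $t$ and to the elements of $\h$. Then
\begin{gather*}
\gr M_t=S(\h_\Omega)[t]/(x-t\lambda(x),\ x\in\bb)
\end{gather*}
is a polynomial ring. A nonzero $w\in U(\h)$ satisfies $\sigma(w)(\lambda)\neq0$, and therefore
\begin{gather}\label{eq:degree}
\deg(wv)=\deg w .
\end{gather}

Let $a\neq0$ be a weighted homogeneous polynomial in the $f_j$, and let $\hat a$ be the same polynomial in the $u_j$. Then $\sigma(\hat a)=a$. Since $\bb$ polarizes all nonzero multiples of $\lambda$, the element $\hat a$ acts on $M_t$ by $t^{\deg a}a(\lambda)$. Let $\mathcal U$ be the localization of the commutative domain $U(\h)^H$ at all these elements. It acts on $M_t[t^{-1}]$, and~\eqref{eq:degree} holds for nonzero $w\in\mathcal U$. Every nonzero homogeneous $r\in\cK_H$ is a quotient $a/a'$ of two such polynomials. So it is the symbol of an element $\hat r=\hat a/\hat a'\in\mathcal U$ which acts by $t^{\deg r}r(\lambda)$.

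Set $w_0=u$. As long as $w_j\neq0$, set
\begin{gather*}
r_j=\sigma(w_j)\in\cK_H,\qquad d_j=\deg w_j,\qquad w_{j+1}=w_j-\hat r_j .
\end{gather*}
The integers $d_j$ are strictly decreasing, and
\begin{gather*}
w_jv=uv-\sum_{i<j}t^{d_i}r_i(\lambda)v .
\end{gather*}
If $d_0,\dots,d_{j-1}$ are nonnegative, this vector lies in $M_t$, and then $d_j\geq0$ by~\eqref{eq:degree}. Hence the process stops, and $u=\sum_j\hat r_j$ is a finite sum. Put $\gamma(u)=\sum_jr_j$. This rational function was constructed without reference to $\lambda$ or $\bb$, and $u$ acts on $M(\lambda,\bb)$ by $\gamma(u)(\lambda)$.

To see that $\gamma(u)$ is a polynomial we use Duflo's specialization argument. Let $\mathcal V\subset\Omega$ be a valuation ring containing $k$ and the coordinates of $\lambda$. The subalgebra $\bb\cap\h_{\mathcal V}$ is a direct summand of $\h_{\mathcal V}$, and $\lambda+\rho$ maps it to $\mathcal V$. By the PBW theorem, $U(\h_{\mathcal V})v$ is a free $\mathcal V$-module which has $v$ as part of a basis. It is stable under $u$, so $\gamma(u)(\lambda)\in\mathcal V$. As this holds for all $\mathcal V$, the function $\gamma(u)$ is integral over $S(\h)$, and so it belongs to $S(\h)$.
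\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The property which defines $\gamma$ shows that it is an algebra homomorphism, and that it commutes with $G$. It is filtered and preserves symbols. By Corollary~\ref{cor:PBW} applied to $H$, we have $\gr U(\h)^H=S(\h)^H$. Hence $\gamma$ is bijective. Let
\begin{gather*}
D\colon\ S(\h)^H\longrightarrow U(\h)^H
\end{gather*}
be its inverse. It restricts to an isomorphism $S(\h)^G\cong U(\h)^G$.

Since $\cK\subset k(\h^*)$, we have $S(\g)^G=S(\h)^G$. If $u\in U(\g)^G$ is nonzero, then $u-D(\sigma(u))$ is invariant and has smaller degree. By induction $U(\g)^G=U(\h)^G$.
\end{proof}

\section{The center of $U(\g)$}\label{sec:center}

To prove Theorem~\ref{thm:C} we compute the image under $\gamma$ of the invariant part of the $p$-center. We take $p$ larger than $\dim V$ and than the degrees of the $f_j$. Then $x^{[p]}=0$ for nilpotent $x$. We first check that~\eqref{eq:theta} makes sense.

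\begin{lem}\label{lem:torus}
Let $\lambda\in\g_\Omega^*$ be generic. Then $\g_\lambda$ is abelian, the trace form is nondegenerate on $\mf t_\lambda$, and $\mf t_\lambda$ is also the space of semisimple elements of the stabilizer of $\lambda|_\h$ in $\h_\Omega$.
\end{lem}
\begin{proof}
By the Lefschetz principle it is enough to prove this over $\C$, for $\lambda$ outside a hypersurface. There $\mf t_\lambda$ is the Lie algebra of a torus, so the trace form is nondegenerate on it. For the last claim it suffices to compare $G$ with $G_1$. An element of $\g_\lambda$ is killed by the weight of every semi-invariant which does not vanish at $\lambda$, so $\g_\lambda\subset\g_1$. Conversely, a torus of $G_1$ which fixes $\lambda|_{\g_1}$ acts on $\lambda+\g_1^\perp$ by translations, because $G$ acts trivially on $\g/\g_1$. Hence it fixes $\lambda$.
\end{proof}

In particular $\vartheta(\lambda)|_\h=\vartheta(\lambda|_\h)$, where the right-hand side is defined by~\eqref{eq:theta} for $H$. We extend $\gamma$ and $D$ to fraction fields.

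\begin{prop}\label{prop:AS}
For $f\in\cK_H$ and generic $\lambda\in\h^*_\Omega$ we have $\gamma(\xi(f))(\lambda)=f(\vartheta(\lambda))^p$.
\end{prop}
\begin{proof}
On $k[f_1,\dots,f_m]$ both sides are $p$-semilinear ring homomorphisms, and the left one is injective. So we may assume that $f$ is one of the $f_j$.

Let $\bb$ be a solvable polarization of $\lambda$. For $x\in\bb$ we have $[x^{[p]},\bb]\subset[\bb,\bb]$, so $x^{[p]}\in\bb$ because $\bb$ is maximal isotropic. Since $\rho(x^{[p]})=\rho(x)^p$, we get
\begin{gather*}
\xi(x)v=\big(\lambda(x)^p-\lambda(x^{[p]})\big)v,\qquad x\in\bb.
\end{gather*}
Choose $\mu\in\h_\Omega^*$ such that $\mu(x)^p=\lambda(x)^p-\lambda(x^{[p]})$ on $\bb$. The module $M(\lambda,\bb)$ is free over the polynomial ring in the $\xi(y)$, where $y$ runs over a basis of a complement of $\bb$, and $v$ is part of a basis. Specializing $\xi(y)$ to $\mu(y)^p$ gives
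\begin{gather*}
\gamma(\xi(f))(\lambda)=f(\mu)^p .
\end{gather*}
It remains to show that $f(\mu)=f(\vartheta(\lambda))$.

Since $p$ is large, $\bb$ is triangular in some basis of $V_\Omega$. Let $\delta\colon\bb\to\Omega^{\dim V}$ be the diagonal part and let $\mf u$ be its kernel. Consider the affine space $\mathbb A=\lambda+\mf u^\perp$. The $p$-map vanishes on $\mf u$, so $\mu\in\mathbb A$. The trace form pairs $\mf u$ trivially with $\mf t_\lambda\subset\bb$, so $\vartheta(\lambda)\in\mathbb A$. Moreover $\mu$ and $\vartheta(\lambda)$ agree on $\mf t_\lambda$. Thus it suffices to prove that $f|_{\mathbb A}$ is invariant under translation by $(\mf t_\lambda+\mf u)^\perp$. As $\deg f<p$, this will follow once we know that
\begin{gather}\label{eq:df}
df(\nu)\in\mf t_\lambda+\mf u
\end{gather}
for all $\nu$ in the dense open set $\mathbb A^\circ$ of regular elements of $\mathbb A$.

Let $\nu\in\mathbb A^\circ$. Since $[\bb,\bb]\subset\mf u$, the subalgebra $\bb$ is isotropic for $\nu$. By dimension it is a polarization, so $df(\nu)\in\h_\nu\subset\bb$. The subalgebra $\h_\nu$ is restricted, so $\delta(\h_\nu)$ is stable under Frobenius. It is therefore one of the finitely many subspaces defined over $\F_p$. For each such subspace $E$, the condition $\delta(\h_\nu)\subset E$ is closed on the irreducible variety $\mathbb A^\circ$. Hence there is one $E$ which contains all the $\delta(\h_\nu)$ and equals one of them.

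Finally, $\dim\delta(\h_\nu)$ is the rank of the $p$-map on the abelian algebra $\h_\nu$. This rank is lower semicontinuous on the regular set of $\h^*$, so it is maximal at the generic point $\lambda$. Therefore $E=\delta(\h_\lambda)=\delta(\mf t_\lambda)$, which proves~\eqref{eq:df}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $F=k(\g^*)$, $Q=\xi(F)$, $C=\Frac Z(\g)$ and $i=\ind\g$. The field $\cK$ is generated by quotients $f_j/f_{j'}$ of semi-invariants of the same weight. Since $D$ is $G$-equivariant, $D(f_j)$ and $D(f_{j'})$ are again semi-invariants of the same weight. Their quotient therefore commutes with $\g$. So $D(\cK)\subset C^G$. By equivariance and Proposition~\ref{prop:AS}, the map $\AS=\gamma\circ\xi$ sends $\cK$ to itself, and $\xi=D\circ\AS$ on $\cK$. We obtain a homomorphism
\begin{gather*}
\xi\ot D\colon\ F\ot_{\cK,\AS}\cK\longrightarrow C .
\end{gather*}

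This map is injective. Indeed, take a shortest linear relation over $Q$ between elements of $C^G$, normalized to have a coefficient equal to $1$. Its coefficients are $G$-invariant, so they lie in $Q^G=\xi(\cK)$. Hence $Q$ and $D(\cK)$ are linearly disjoint over $\xi(\cK)$.

For surjectivity we compare degrees, as in the appendix to~\cite{MST}. A $p$-basis of $F^\g$ over $F^p$ has independent differentials, and these lie in the stabilizer of the generic point. So $[F^\g:F^p]\leq p^i$. Since $\gr Z(\g)\subset S(\g)^\g$, comparing Hilbert functions gives $[C:Q]\leq p^i$. On the other hand, by Lemma~\ref{lem:rosenlicht} there are homogeneous $r_1,\dots,r_i\in\cK$ with independent differentials. The monomials in the $r_j$ with all exponents less than $p$ are independent over $F^p$. Taking symbols, we see that the corresponding $p^i$ monomials in the $D(r_j)$ are independent over $Q$. Thus $\xi\ot D$ is an isomorphism.

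The theorem follows, because $Z(\g)$ is the integral closure of $\xi(S(\g))$ in $C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unip}]
By the Lefschetz principle $\mf t_\lambda=0$ for generic $\lambda$, so $\AS(f)=f^p$. The map $a\ot r\mapsto a^pr$ then embeds the field $F\ot_{\cK,\AS}\cK$ into $F^\g$. It is onto by the degree count above. The integral closure of $S(\g)^p$ in $F^\g$ is $S(\g)^\g$.
\end{proof}

\end{document}
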